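# Refined BPS numbers of elliptic $\mathbb P^2$ in base degree one

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wilson loop ansatz of Huang, Katz, Klemm and Wang for the refined partition function of a compact Calabi–Yau threefold contains undetermined coefficients. For the elliptic fibration over $\mathbb P^2$, the first infinite family of them is equivalent to the refined BPS numbers in base degree one. We study these numbers using the moduli spaces of stable sheaves. We prove that their generating function, to all orders in the fibre degree, is a Fock space character times a series of left spin zero and right spin at most one. We compute this series through fibre degree five, which fixes every coefficient of the ansatz to that order. The refined numbers in base degree one are all non-negative, although the sheaf of vanishing cycles is not pure from fibre degree four on.

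## 1 Introduction and Summary

The BPS particles of M-theory on a Calabi–Yau threefold $X$ carry a curve class $\beta$ and spins $(j_L,j_R)$. Their multiplicities $N^\beta_{j_L,j_R}$ are known for many local geometries, but for few classes on compact ones. Huang, Katz, Klemm and Wang [1] proposed to expand the compact refined partition function in the Wilson loops of a local limit. For their main example, the elliptic fibration $\pi:X\to\mathbb P^2$, the proposal is

$$Z_X=Z_{\rm loc}\Big[1+\sum_{k\ge1}(qQ^{1/3})^k\Big(P_k\langle W_{[k]}\rangle+\sum_{l=1}^{\lfloor k/3\rfloor}\widetilde P_{k,l}\langle W_{[k-3l]}\rangle\Big)\Big].\tag{1.1}$$

Here $q$ records the fibre degree $d_E$ and $Q$ the base degree $d_B$. The $P_k$ are fixed by the fibre classes, but the refined $\widetilde P_{k,l}$ are left open in [1]. The computation there is therefore complete only for $d_E\le2$. At $d_E=3$ it misses the class $(d_B,d_E)=(1,3)$, and it goes no further.

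In this paper we study the classes $(1,n)$ directly. Throughout, $X$ is the Weierstrass model $y^2=x^3+ax+b$, with $a$ and $b$ very general of degrees $12$ and $18$. We write $[j_L,j_R]=\chi_{j_L}(q_L)\chi_{j_R}(q_R)$ and put

$$Z_{\rm cm}(q)=\prod_{m\ge1}\prod_{\pm,\pm}\big(1-q^mq_L^{\pm1}q_R^{\pm1}\big)^{-1}.$$

Physically, this is the contribution of the four transverse directions of the six-dimensional string.

**Theorem 1.** *Use any Calabi–Yau orientation, or the canonical orientation of Joyce and Upmeier. There are non-negative integers $a_n,b_n,c_n$, independent of this choice, such that*

$$\sum_{n\ge0}q^n\sum_{j_L,j_R}N^{(1,n)}_{j_L,j_R}[j_L,j_R]=Z_{\rm cm}(q)\sum_{n\ge0}q^n\big(a_n[0,1]+b_n[0,\tfrac12]+c_n[0,0]\big).\tag{1.2}$$

*They satisfy*

$$\sum_{n\ge0}(3a_n-2b_n+c_n)q^n=\frac{E_4(31E_4^3+113E_6^2)}{48\prod_{m\ge1}(1-q^m)^{32}}.\tag{1.3}$$

Thus each new fibre degree brings only two unknown integers.

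**Theorem 2.** *For $n\le5$ the coefficients are as follows.*

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $a_n$ | 1 | 0 | 1 | 1 | 2 | 2 |
| $b_n$ | 0 | 546 | 546 | 1092 | 1638 | 2730 |
| $c_n$ | 0 | 0 | 148785 | 203497749 | 20956944174 | 989835762102 |

The $k$-th term of the last sum in (1.2) contributes to fibre degree $n$ only with $2j_L\le n-k$. So the two theorems give $N^{(1,n)}_{j_L,j_R}$ for **every** $n$ whenever $2j_L\ge n-5$. They also determine all coefficients of (1.1) with $k\le5$.

We do not prove (1.1), so the consequences for $d_B\ge2$ are conditional on it. We also do not determine $a_n$ and $b_n$ for $n\ge6$; Section 6 gives a conjecture for them.

## 2 Refinement on compact Calabi–Yau threefolds

### 2.1 Definitions and known results

Let $H$ be the pullback of a line, $\sigma$ the zero section, $\ell$ the class of a line in $\sigma$, and $f$ the fibre class. Let $M_n$ be the moduli space of stable one-dimensional sheaves of class $\ell+nf$ with $\chi=1$. It has a d-critical structure $s$, and an orientation gives a self-dual perverse sheaf $\Phi$ of vanishing cycles [3, 5]. With $\pi_n$ the map to the Chow variety, the refined numbers are defined by

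$$\sum_{j_L,j_R}N^{(1,n)}_{j_L,j_R}[j_L,j_R]=\sum_{i,j}\dim\mathbb H^j\big({}^p\mathcal H^i(R\pi_{n*}\Phi)\big)\,q_L^iq_R^j.$$

For pure $\Phi$ this is the definition in [1, §5]. It makes sense without purity, but then non-negativity is not automatic. We use the following published results.

**Fact 1** [5, 6]. The section $s$ is additive in families of exact triangles, and a derived autoequivalence of $X$ only rescales it. It vanishes on any family with smooth base. A smooth morphism compatible with $s$ and with the orientations pulls $\Phi$ back to $\Phi$, up to shift and compatibly with composition.

**Fact 2** [7]. Near a polystable one-dimensional sheaf, consider the map from the moduli space for a generic perturbed stability condition to the unperturbed coarse moduli space. It is the restriction, to a critical locus, of the corresponding map for the symmetric Ext-quiver. For a primitive class the quiver map is semismall with smooth source. So the direct image of the vanishing cycles is perverse.

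**Fact 3** [8]. For each $n\ge1$ the very general $X$ contains finitely many smooth rational curves of class $\ell+nf$.

**Fact 4.** The Euler characteristic $\chi(M_n,\Phi)$ is the genus zero Gopakumar–Vafa invariant [9]. By mirror symmetry [10],

$$\sum_n\chi(M_n,\Phi)q^n=\frac{E_4(31E_4^3+113E_6^2)}{48\prod_{m\ge1}(1-q^m)^{36}}.$$

### 2.2 Earlier work

Refined numbers on this threefold were first studied in [2], in low degree or low genus. For one smooth elliptic surface, a product formula with the factor $Z_{\rm cm}$ goes back to Hosono, Saito and Takahashi [11]. The closest work to ours is that of Zhao [12]. He describes the sheaves over a fixed curve with smooth preimage, computes the contribution of a rigid section, and leaves families of sections as a conjecture. Our main case is the two-dimensional family of lines in $\sigma$, over which the surfaces become singular.

The unrefined counterpart of (1.2) appears in [13], and a refined formula of similar shape was conjectured for K3 fibrations in [14]. Relative Hilbert schemes were used to count D4–D2–D0 states in [15]. Our creation operators extend those of Nakajima and Grojnowski to singular families, in the spirit of the Macdonald formula for singular curves [16].

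## 3 Moduli spaces in base degree one

### 3.1 The net of elliptic surfaces

Let $B$ be the dual plane and $\mathcal L\to B$ the universal line. Let $\mathcal S=X\times_{\mathbb P^2}\mathcal L$, with fibres $S_\ell=\pi^{-1}(\ell)$. The zero section embeds $\mathcal L$ in the locus $\mathcal S^{\rm sm}$ where $\mathcal S\to B$ is smooth.

Restriction of $(a,b)$ to a line is surjective. Among Weierstrass surfaces over a line, those with singularities other than $A_1$, $2A_1$ or $A_2$ have codimension at least three (see [8]). By generic transversality only these three types occur in the net, and $B$ deforms them versally. The singular points form a smooth irreducible curve $\widetilde\Delta$, the normalization of the discriminant of $\pi$. The map $\nu:\widetilde\Delta\to B$ normalizes the dual curve.

The smooth locus of every $S_\ell$ is simply connected. Indeed, because of the section, its fundamental group is a quotient of the monodromy coinvariants of $H_1$ of a fibre. Non-zero coinvariants would give a torsion section. The height formula excludes one, since $2\chi(\mathcal O_{S_\ell})=6$ while the local corrections add up to at most $1$.

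### 3.2 The Fourier–Mukai transform

Let $\mathsf F$ be the relative Fourier–Mukai equivalence [17], normalized by $\mathsf F(\mathcal O_X)=\mathcal O_\sigma[-1]$. The sheaves $E_x=\mathsf F(\mathcal O_x)$ are exactly the stable sheaves with $\chi=0$ on fibres.

**Lemma 3.** *The points of $M_n$ are the sheaves $\mathsf F(G)[1]$ with $G=\ker(G_C\twoheadrightarrow\mathcal T)$. Here $C$ is a section of some $S_\ell$, the sheaf $G_C=\mathsf F^{-1}(\mathcal O_C)[-1]$ is reflexive of rank one on $S_\ell$, and $\mathcal T$ is zero-dimensional. If $C$ has class $\ell+rf$, then $\mathcal T$ has length $n-r$.*

*Proof.* If $F\in M_n$, then $F(-H)$ is semistable with $\chi=0$. Its stable factors are sheaves $E_x$ and one sheaf $F_0(-H)$ with a horizontal component. As $F$ has no quotient $E_x$, there is an exact sequence

$$0\to\mathsf F(\mathcal T)\to F\to F_0\to0.$$

By stability and Serre duality, $\operatorname{Ext}^i(F_0,E_x)=0$ for $i\ne1,2$. So $\mathsf F^{-1}(F_0)[-1]$ is locally a generically exact complex of two vector bundles. It is thus a Cohen–Macaulay sheaf, of rank one on $S_\ell$. Its restrictions to fibres are torsion-free of degree zero, so $F_0=\mathcal O_C$ for a section $C$.

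The condition $\operatorname{Hom}(F,E_x)=0$ for all $x$ says that $G_C\to\mathcal T$ is onto. Conversely, it makes any such extension stable, because a destabilizing subsheaf would give a quotient $E_x$. ∎

By Fact 3, $M_n$ splits into finitely many open and closed *sectors*. In the main sector $C$ is a line in $\sigma$ and $G$ is an ideal sheaf on $S_\ell$; there we put $T=B$. Every other section $C$ has its own sector; there $T$ is the point $\ell\in B$, and we restrict $\mathcal S$ and $\mathcal L$ to it.

Fix a sector, and let $M^m$ be its part with $\mathcal T$ of length $m$. We have maps

$$M^m\xrightarrow{\ h\ }Y^m=\operatorname{Sym}^m_T\mathcal S\xrightarrow{\ \rho\ }L^m=\operatorname{Sym}^m_T\mathcal L\xrightarrow{\ g\ }T.$$

The map $h$ records the polystable sheaf associated with $F(-H)$. Its fibres are products of punctual Quot schemes, hence connected. The space $L^m$ maps injectively to the Chow variety, so perverse cohomology can be computed on $L^m$.

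We need only one property of the orientation: it is trivial on the fibres of $h$. For a Calabi–Yau orientation this holds by definition. It also holds for an orientation defined on the stack of all sheaves, such as that of [4]. Indeed, the automorphism group of a polystable sheaf acts trivially on the virtual canonical line, because the Ext-quiver is symmetric. Being connected, it also acts trivially on a square root, which therefore descends to the coarse space.

The orientation of the quiver chart is trivial on the same fibres, so the two orientations agree near each fibre. By Fact 2,

$$\Psi_m:=Rh_*\Phi\quad\text{is a self-dual perverse sheaf on }Y^m.$$

### 3.3 Adding fibres

Let $\operatorname{add}:Y^k\times_TY^m\to Y^{k+m}$ be addition of cycles, and put $K\odot K'=\operatorname{add}_*(K\boxtimes_TK')$. For a complex $K$ on $\mathcal S$, define

$$\operatorname{Sym}(K)=\operatorname{Sym}_\odot\Big(\bigoplus_{m\ge1}\Delta_{m*}K\Big),\qquad\Delta_m(x)=mx.$$

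We use the same notation on $\mathcal L$. Let $\mathcal A=\bigoplus_k\mathcal A_k$ be the commutative algebra $\operatorname{Sym}(\mathbb Q_{\mathcal S}[2])$. By Göttsche–Soergel [18], over $\mathcal S^{\rm sm}$ the complex $\mathcal A_k$ is the direct image of $\mathbb Q[2k]$ from the relative Hilbert scheme.

Let $U\subset Y^k\times_TY^m$ be the set of pairs of disjoint cycles, the first of which lies in $\mathcal S^{\rm sm}$.

**Lemma 4.** *Over $U$ there are isomorphisms*

$$\operatorname{add}^*\Psi_{k+m}\simeq\mathcal A_k\boxtimes_T\Psi_m,\tag{3.1}$$

*compatible with the product of $\mathcal A$ on triples of disjoint cycles.*

*Proof.* A family of sheaves $G$ lives on the family of surfaces given by its support divisor. Near a smooth point of the surface it is a line bundle tensored with the ideal of a flat family of points [19, Lemma 6.13]. Hence the pullback $\widetilde U$ of $M^{k+m}$ to $U$ is open in $\operatorname{Hilb}^k(\mathcal S^{\rm sm}/B)\times_BM^m$.

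The projection $p:\widetilde U\to M^m$ is smooth. It is compatible with $s$ by Fact 1, since the removed quotient varies in a smooth scheme. So $\Phi$ and $p^*\Phi[2k]$ differ by a $\mathbb Z/2$ local system.

The line bundle of this local system is built from the two orientations and $\omega_p$. All three are trivial on the fibres over $U$, the last because the Hilbert–Chow map of a smooth surface is crepant. The local system therefore descends to $U$.

Now $U$ is normal. Its dense open subset where all points lie in $\mathcal S^{\rm sm}$ is simply connected. To see this, start from the simply connected variety $(\mathcal S^{\rm sm})_T^{k+m}$, remove diagonals of codimension two, and divide by a group generated by elements with fixed points. Thus the local system is trivial.

It remains to choose signs. Choose the trivializations for $m=0$ arbitrarily. On the dense open subset above they determine compatible trivializations for all $m$, and these extend to the connected space $U$. ∎

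The same argument shows that two orientations trivial on the fibres of $h$ give isomorphic sheaves $\Phi$.

## 4 Factorization in all fibre degrees

We call a sequence $\Psi=(\Psi_m)$ of perverse sheaves on the $Y^m$ *factorizing* if it has isomorphisms as in Lemma 4. Let $\Psi^\circ$ be the extension by zero of its restriction to the cycles disjoint from $\mathcal L$. Put

$$R^\circ=R\rho_*\Psi^\circ,\qquad\mathcal K={}^p\mathcal H^0(R^\circ),\qquad\mathcal P=Rg_*\mathcal K.$$

Since $\mathcal S\setminus\mathcal L\to\mathcal L$ is affine, Artin vanishing gives $R^\circ\in{}^pD^{\ge0}$.

**Proposition 5.** *If $\Psi$ is factorizing and each $\Psi_m$ is self-dual, then*

$$R\rho_*\Psi\simeq\operatorname{Sym}(\mathbb Q_{\mathcal L}[2]\oplus\mathbb Q_{\mathcal L})\odot\mathcal K,\tag{4.1}$$

*and each $\mathcal P_m$ is a self-dual perverse sheaf on $T$.*

*Proof.* **Step 1: creation operators.** We construct $\mu:\mathcal A_k\odot\Psi_m\to\Psi_{k+m}$, that is, a morphism

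$$\mathcal A_k\boxtimes_T\Psi_m\to\operatorname{add}^!\Psi_{k+m}.$$

The complex $\mathcal A_k$ is a sum of summands of finite direct images of $\mathbb Q[2r]$ from the spaces $\mathcal S^r_T$, which have relative dimension $2r$. So the source lies in ${}^pD^{\le0}$. The target lies in ${}^pD^{\ge0}$, and therefore such morphisms can be glued.

Let $O$ be the open set where the first cycle lies in $\mathcal S^{\rm sm}$. Near a point of $O$, separate off the part of the second cycle at singular points of the surface. By (3.1), both $\Psi_m$ and $\Psi_{k+m}$ become external products of $\mathcal A$ with one and the same complex. We let $\mu$ be the product of $\mathcal A$. These local definitions agree on overlaps by the compatibility in Lemma 4.

The surfaces have isolated singularities. Hence the restriction of the source to the complement of $O$ lies in ${}^pD^{\le-2}$, and $\mu$ extends uniquely from $O$.

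**Step 2: removing the zero section.** The unit $\mathbb Q_{\mathcal L}\to R\pi_*\mathbb Q_{\mathcal S}$ and $\mu$ give a morphism

$$\operatorname{Sym}(\mathbb Q_{\mathcal L}[2])\odot R^\circ\to R\rho_*\Psi.\tag{4.2}$$

Let $\Psi^{\le k}$ be the extension by zero of $\Psi$ from the open set of cycles with at most $k$ points on $\mathcal L$. The complex $\mathcal A_k\odot\Psi^\circ$ has zero stalks outside this set, so $\mu$ maps it to $\Psi^{\le k}$.

By (3.1), the cone of $\Psi^{\le k-1}\to\Psi^{\le k}$ is $(\mathcal A_k|_{L^k})\odot\Psi^\circ$, and $\mu$ induces the restriction map to it. The unit followed by restriction to $\mathcal L$ is the identity. By induction on $k$, (4.2) is an isomorphism.

**Step 3: duality.** Constructible complexes satisfy the Krull–Schmidt theorem. We work in the free abelian group on the indecomposable ones, degree by degree in $m$.

Let $\Lambda_+$ and $\Lambda_-$ be convolution with $\operatorname{Sym}(\mathbb Q_{\mathcal L}[2])$ and $\operatorname{Sym}(\mathbb Q_{\mathcal L})$. These operators commute, are unitriangular in $m$, and are exchanged by Verdier duality. Since $\mathcal L\to T$ is a $\mathbb P^1$-bundle, each term of $\Lambda_--1$ is a t-exact functor followed by a shift $[-r]$ with $r\ge1$. By (4.2), the class

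$$\xi=\Lambda_+^{-1}\Lambda_-^{-1}[R\rho_*\Psi]=\Lambda_-^{-1}[R^\circ]$$

is self-dual and involves only objects of ${}^pD^{\ge0}$. So it involves only perverse sheaves.

Taking the part of $[R^\circ]=\Lambda_-\xi$ in perverse degree zero gives $\xi=[\mathcal K]$. This proves (4.1). It also shows that $\mathcal K$ is self-dual and is a direct summand of $R^\circ$.

**Step 4: perversity on $T$.** It now suffices to show that $Rg_*R^\circ\in{}^pD^{\ge0}(T)$. Let $\ell$ be a general point of a $d$-dimensional stratum of $T$, and let $i$ be the inclusion of the fibre over it. Then $i^!\Psi\in{}^pD^{\ge d}$. Near $\mathcal L$ the family is locally a product, so $i^!$ commutes with our extension by zero. We must show that the compactly supported cohomology of $i^!\Psi$ on $\operatorname{Sym}^m(S_\ell\setminus\sigma)$ lies in degrees $\ge d$.

Let $D\subset\ell$ be the complement of small open discs around the images of the singular points of $S_\ell$. Put

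$$S'=\pi^{-1}(D)\setminus\sigma,\qquad S''=\pi^{-1}(\ell\setminus D)\setminus\sigma.$$

The monodromy over $D$ is the full monodromy of $S_\ell\to\ell$, which has no invariants. Hence $H^0_c(S')=H^1_c(S')=0$.

Filter by the number of points in $S'$. By (3.1), each graded piece is a tensor product of two factors. The first is a summand of a tensor power of $H_c^*(S')[2]$, and lies in degrees $\ge0$. The second is the compactly supported cohomology of $i^!\Psi$ on a symmetric power of $S''$. This space is Stein, so the second factor lies in degrees $\ge d$ [20, Theorem 10.3.8]. ∎

*Proof of Theorem 1.* Apply Proposition 5 to each sector. We have $Rg_*\mathbb Q_{\mathcal L}=\mathbb Q\oplus\mathbb Q[-2]$. So $\mathbb Q_{\mathcal L}[2]\oplus\mathbb Q_{\mathcal L}$ contributes four even generators, of bidegrees $(\pm1,\pm1)$, for each $m\ge1$. By (4.1), the sector contributes

$$q^r\,Z_{\rm cm}(q)\sum_{m,j}\dim\mathbb H^j(T,\mathcal P_m)\,q^mq_R^j,$$

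where $r$ is the fibre degree of its section.

If $T$ is a point, only $j=0$ occurs. If $T=B$, then $|j|\le2$ and the dimensions are symmetric in $j$. This proves (1.2), with

$$a_n=\dim\mathbb H^{-2}(B,\mathcal P_n),\qquad b_n=\dim\mathbb H^{-1}(B,\mathcal P_n)\tag{4.3}$$

computed in the main sector. Setting $q_L=q_R=-1$ and using Fact 4 gives (1.3). The inequality $c_n\ge0$ is proved in Appendix B. ∎

## 5 Geometric computations for $d_E\le5$

In this section we evaluate (4.3). We work in the main sector, with $n\le5$.

### 5.1 Singularities of the moduli space

The scheme $\operatorname{Hilb}^n(X)$ is smooth for $n\le3$. For $n=4,5$, its singular locus is the closure of the subschemes $V(\mathfrak m_p^2)$, with one further point added if $n=5$. Along this locus it is locally the product of a smooth variety and the cone over $\operatorname{Gr}(2,6)$ [21, 22]. This cone is the critical locus of the Pfaffian $\operatorname{Pf}$ of a $6\times6$ skew matrix.

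We normalize intersection complexes $\mathrm{IC}$ to be $\mathbb Q$ in degree zero on the smooth locus. At the vertex of the cone, $\mathrm{IC}$ has stalk $\mathbb Q$ in degrees $0$, $4$ and $8$.

**Lemma 6.** *As a scheme, $M^n=\operatorname{Hilb}^n(\mathcal S/B)$. It is smooth for $n\le3$. For $n=4,5$ its singular locus $\Sigma$ is smooth, and $\Phi$ has a filtration with quotients*

$$\mathbb Q_\Sigma[2n-7],\qquad\mathrm{IC}[2n+2],\qquad\mathbb Q_\Sigma[2n-7].$$

*The class $\mathrm{IC}\to\mathbb Q_\Sigma[-8]$ of the lower extension is an isomorphism on $\mathcal H^8$.*

*Proof.* Put $N=\operatorname{Hilb}^n(\mathcal S/B)$. Let $(Z,\ell)\in N$, and let $t$ be the equation of $S_\ell$. Versality says that $H^0(\mathcal O_Z(H))$ is spanned by $H^0(X,\mathcal O(H))$ and the derivatives of $t$ along finitely many local vector fields.

Flowing $Z$ along these fields therefore defines a smooth map of germs $N\times\mathbb C^r\to\operatorname{Hilb}^n(X)$. So $N$ is smooth over the smooth locus of $\operatorname{Hilb}^n(X)$. At a singular point, compose with the projection to the cone. The fibre over the vertex is $\operatorname{Sing}(N)\times\mathbb C^r$, so $N$ itself is smooth over the cone.

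Next we compare tangent spaces along the bijection $N\to M^n$. Consider the triangle

$$\mathcal O(-H)\xrightarrow{t}I_Z\to G\xrightarrow{e}\mathcal O(-H)[1].$$

We have $\operatorname{Ext}^1(G,\mathcal O(-H))=\mathbb C$. So a class $\theta\in\operatorname{Ext}^1(G,G)$ lifts to $N$, and lifts uniquely, exactly when $e\theta=0$.

Since $te=0$, the class $e\theta$ lies in the kernel of $\operatorname{Ext}^2(G,\mathcal O(-H))\to\operatorname{Ext}^2(I_Z,I_Z)$. The Serre dual of this map is

$$\operatorname{Hom}(I_Z,\mathcal O_Z)\to H^0(\mathcal O_Z(H))/H^0(X,\mathcal O(H)),$$

given by evaluation on $t$. It is onto by versality, so $e\theta=0$. Hence $N\to M^n$ is a closed embedding with equal tangent spaces. It is an isomorphism where $N$ is smooth.

At a singular point, let $I$ be the ideal of the cone. A minimal potential for $\operatorname{Hilb}^n(X)$ lies in the symbolic square $I^{(2)}=(\operatorname{Pf})+I^2$ [23]. It therefore equals $u\operatorname{Pf}$ modulo $I^2$, and $u$ is a unit because the derivatives of the potential generate $I$.

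By Fact 1 and the triangle, the restriction of $s$ from $M^n$ to $N$ is also represented by a unit times $\operatorname{Pf}$. The derivatives of a minimal potential for $M^n$ then generate the ideal of $N$, by Nakayama's lemma. So $M^n=N$, and $\Phi$ is locally the sheaf of vanishing cycles of the Pfaffian.

Dimca and Szendrői [22] show that this sheaf has the three stated quotients, and that its stalk at the vertex vanishes in perverse degree $-1$. The latter forces the isomorphism on $\mathcal H^8$. The local system on $\Sigma$ is the primitive part of $H^8(\operatorname{Gr}(2,6))$. It is trivial because $\operatorname{Aut}\operatorname{Gr}(2,6)$ is connected. ∎

For $n=4$ we have $\Sigma=\widetilde\Delta$. For $n=5$, $\Sigma$ is fibred over $\widetilde\Delta$. Its general fibre is the minimal resolution of a nodal surface, with exceptional curve $E$.

### 5.2 The local systems

Let $j:B^\circ\to B$ be the complement of the dual curve. Let $V$ be the local system $\langle\sigma,f\rangle^\perp\subset H^2(S_\ell,\mathbb Q)$ on $B^\circ$, which has signature $(4,28)$. Its local monodromy groups are finite, so intermediate extensions of its tensor constructions are given by $j_*$.

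Let $\delta$ be the vanishing cycle of a node. We write $V_\delta$ for the sheaf on $\widetilde\Delta$ obtained by direct image from the generic local system $\delta^\perp\subset V$.

**Lemma 7.**

1. *The monodromy group of $V$ is Zariski dense in $O(V)$.*
2. *$H^1(B,j_*V)=H^3(X)$, which has dimension $546$. For every other irreducible $O(V)$-module $V_\lambda\subset V^{\otimes k}$ with $k\le5$, we have $H^1(B,j_*V_\lambda)=0$.*
3. *$H^0(\widetilde\Delta,V_\delta)=0$.*
4. *The restriction $H^1(B,j_*V)\to H^1(\widetilde\Delta,V_\delta)$ is injective.*

*Proof.* (1) Since $\mathcal S\to X$ is a $\mathbb P^1$-bundle and $b_2(X)=2$, the local system $V$ has no invariants. So the vanishing cycles span $V$. They are conjugate up to sign because the dual curve is irreducible. The group is therefore finite or dense [24, §4.4]. It is not finite, because it acts absolutely irreducibly and the form is indefinite.

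(2) The first claim follows from the Leray spectral sequence of $\mathcal S\to B$. The second is proved in Appendix A.

(3) The bundle of holomorphic two-forms of $\mathcal S\to B$ is $T_B$. Pairing with a flat section of $V_\delta$ gives a map $\nu^*T_B\to\mathcal O$, regular everywhere by simultaneous resolution. It vanishes because $\nu^*T_B$ is ample.

So the section is algebraic on every nodal surface. If it were non-zero, each of these surfaces would have a section other than $\sigma$, by the Shioda–Tate formula. This contradicts Fact 3.

(4) Restriction to the dual curve is injective, since $H^1_c(B^\circ,V)=0$ on the affine surface $B^\circ$. Passing to $\widetilde\Delta$ enlarges the sheaf by a punctual quotient of weight two. This cannot kill a class of pure weight three. ∎

Let $\mathbb F_n(V)$ be the part of degree $n$ of the Fock space $\operatorname{Sym}(\bigoplus_{m\ge1}Vq^m)$. We write $\alpha_{-m}(v)$ for $vq^m$. By the Göttsche–Soergel formula, $\mathcal P_n=\mathbb F_n(V)[2]$ over $B^\circ$.

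Let $\mathrm{Inv}_n$ be the $O(V)$-invariants in $\mathbb F_n(V)$. In our range, the invariants are freely generated by the pairings $\alpha_{-i}\cdot\alpha_{-j}$ with $i\le j$. The space $\operatorname{Hom}_{O(V)}(V,\mathbb F_n)$ is $\bigoplus_{m\ge1}\alpha_{-m}\mathrm{Inv}_{n-m}$. For $n=0,\dots,5$ this gives

$$\dim\mathrm{Inv}_n=1,0,1,1,3,3,\qquad\dim\operatorname{Hom}_{O(V)}(V,\mathbb F_n)=0,1,1,2,3,6.\tag{5.1}$$

### 5.3 The sheaves $\mathcal P_n$

Put $\mathcal Q=\nu_*\mathbb Q_{\widetilde\Delta}[1]$, a simple self-dual perverse sheaf.

**Lemma 8.** *The perverse sheaf $\mathcal P_n$ has a filtration with successive quotients $\mathcal P^-,\mathcal P^0,\mathcal P^+$. Up to direct summands supported at points,*

$$\mathcal P^0=j_*\mathbb F_n(V)[2],\qquad\mathcal P^\pm=\begin{cases}0&n\le3,\\ \mathcal Q&n=4,\\ \mathcal Q\oplus\nu_*V_\delta[1]&n=5.\end{cases}$$

*Proof.* The map $\Sigma\to Y^n$ is semismall, so $Rh_*\mathbb Q_\Sigma[2n-7]$ is perverse.

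The reduced Hilbert scheme of a Kleinian singularity has a symplectic resolution [25], which is semismall over the symmetric power. So over a cycle supported at singular points, the fibre of $h$ has dimension at most $n$. It meets $\Sigma$ in dimension at most $n-4$. The cohomology of $\mathrm{IC}$ on this fibre therefore vanishes above degree $2n$.

Such cycles form a set of dimension at most one, while $\dim M^n=2n+2$. Together with (3.1) and duality, this shows that $Rh_*\mathrm{IC}[2n+2]$ is the intermediate extension from the cycles in $\mathcal S^{\rm sm}$. It is thus a sum of summands of finite direct images of intersection complexes of the spaces $\mathcal S^r_B$.

The filtration of Lemma 6 is canonical, so the direct images of its quotients are factorizing and self-dual. Proposition 5 applies to each. The functor $\Psi\mapsto\mathcal K$ is left exact, and by (4.1) the classes of the $\mathcal K$ add up in the Grothendieck group. So $\mathcal K$, and then $\mathcal P_n$, inherits a filtration with the corresponding quotients. These quotients are semisimple by the decomposition theorem.

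Near a general point of the dual curve, $\mathcal S$ has a simultaneous resolution over a double cover of $B$. The intersection complex of $\mathcal S^r_B$ is a summand of the direct image from the $r$-th fibre power of this smooth family. Hence $\mathcal P^0$ has no summand supported on the dual curve.

Finally, $\mathcal P^\pm$ is read off from the fibres of $\Sigma\to\widetilde\Delta$. For $n=5$, formula (4.1) removes the classes $1,\sigma,f,\mathrm{pt}$ of the resolved surface and leaves $\mathbb QE\oplus\delta^\perp$. ∎

### 5.4 Proof of Theorem 2

By Lemmas 7 and 8,

$$\mathbb H^{-2}(\mathcal P^0)=\mathrm{Inv}_n,\qquad\mathbb H^{-1}(\mathcal P^0)=H^3(X)\otimes\operatorname{Hom}_{O(V)}(V,\mathbb F_n).$$

With (5.1) this settles $n\le3$. For $n=4,5$ we have $\mathbb H^{-1}(\mathcal P^\pm)=\mathbb Q$, and three connecting maps remain to be found.

Fix a general nodal surface $S$, with node $p$, and let $\Sigma_S$ be the fibre of $\Sigma$. The connecting morphism $\mathcal P^0\to\mathcal P^-[1]$ is compatible with the natural maps $\mathcal K\to R^\circ\to R\rho_*\Psi$. On stalks at $S$ it is therefore the restriction of the map

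$$r_n:H^{2n}(\operatorname{Hilb}^nS,\mathrm{IC})\to H^{2n-8}(\Sigma_S)$$

given by Lemma 6. The source consists of the classes on a nearby smooth $\operatorname{Hilb}^nS_t$ that are invariant under the reflection in $\delta$.

**The map $\mathbb H^{-2}(\mathcal P^0)\to\mathbb H^{-1}(\mathcal P^-)$ is onto.** Restrict $r_n$ to the punctual fibre $h^{-1}(np)$. It meets $\Sigma$ in a point if $n=4$ and in $E$ if $n=5$, so the target becomes $\mathbb Q$. The restricted map is onto, since the obstructions lie in

$$H^{2n+1}(h^{-1}(np),\mathbb Q)\quad\text{and}\quad H^{2n-3}(\Sigma\cap h^{-1}(np),\mathcal H^4),$$

and both groups vanish for dimension reasons.

By the simultaneous resolution used in Lemma 8, $H^{2n}(h^{-1}(np),\mathrm{IC})$ injects into the invariant cohomology of the Hilbert scheme of the Milnor fibre. That space is the even part of $\mathbb F_n(\mathbb Q\delta)$. Restriction to the Milnor fibre is induced by the orthogonal projection $V\to\mathbb Q\delta$. It maps $\mathrm{Inv}_n$ onto the even part, because it sends $\alpha_{-i}\cdot\alpha_{-j}$ to a non-zero multiple of $\alpha_{-i}(\delta)\alpha_{-j}(\delta)$.

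So $r_n$ is non-zero on $\mathrm{Inv}_n$. We obtain $a_4=a_5=3-1=2$.

**The map $\mathbb H^{-1}(\mathcal P_n)\to\mathbb H^{-1}(\mathcal P^+)$ is zero.** Suppose it is not. Multiplying by the hyperplane class, we see that the quotient map $\mathcal P_n\to\mathcal Q$ is non-zero on $\mathbb H^1$. By self-duality, some morphism $\mathcal Q\to\mathcal P_n$ is non-zero on $\mathbb H^{-1}$.

The inclusion $\mathcal Q\subset\mathcal P^-\subset\mathcal P_n$ is zero on $\mathbb H^{-1}$, by the previous step. Hence $\operatorname{Hom}(\mathcal Q,\mathcal P_n)$, and dually $\operatorname{Hom}(\mathcal P_n,\mathcal Q)$, has dimension at least two.

By Lemma 7(3), $\mathcal Q$ occurs exactly twice as a composition factor of $\mathcal P_n$. So some morphism $\mathcal P_n\to\mathcal Q$ splits the inclusion above. That inclusion is then injective on $\mathbb H^{-1}$, a contradiction.

It follows that $b_n$ is the dimension of the kernel of the third map.

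**The map $\mathbb H^{-1}(\mathcal P^0)\to\mathbb H^0(\mathcal P^-)$ has rank $0$ for $n=4$ and rank $546$ for $n=5$.** On each copy of $j_*V$ in $j_*\mathbb F_n$ it is induced by a map of sheaves. The components to punctual summands vanish for degree reasons. The component $V_\delta\to\mathbb Q$ vanishes by Lemma 7(3) and semisimplicity. This settles $n=4$ and gives $b_4=3\cdot546$.

For $n=5$, take the copy $v\mapsto\alpha_{-m}(v)w$ with $w\in\mathrm{Inv}_{5-m}$. Its component $V_\delta\to V_\delta$ can be computed away from $E$, where four points lie near $p$ and the fifth lies elsewhere. A class $v\in\delta^\perp$ vanishes near $p$, so it must be carried by the fifth point. The component is therefore $r_4(w)$ times the identity if $m=1$, and zero otherwise.

As $r_4\neq0$ on $\mathrm{Inv}_4$, Lemma 7(4) shows that the rank is $546$. Thus $b_5=(6-1)\cdot546$.

Finally, the right side of (1.3) is

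$$3-1092q+147696q^2+203495568q^3+20956940904q^4+989835756648q^5+\cdots,$$

which gives the $c_n$. ∎

## 6 Connection to Wilson loops

Expanding (1.2) gives the following tables.

| $2j_L\backslash2j_R$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| 0 | 203497750 | 1638 | 3 | | 1 | |
| 1 | 1092 | 148788 | 1092 | 3 | | |
| 2 | 1 | 546 | 2 | 546 | 1 | |
| 3 | | 1 | | 1 | | 1 |

*Table 1. The refined BPS numbers for $(d_B,d_E)=(1,3)$.*

| $2j_L\backslash2j_R$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|---|
| 0 | 20957092960 | 3276 | 7 | 546 | 1 | | |
| 1 | 2730 | 203646540 | 2730 | 6 | | 1 | |
| 2 | 4 | 1638 | 148790 | 1092 | 4 | | |
| 3 | | 2 | 546 | 2 | 546 | 1 | |
| 4 | | | 1 | | 1 | | 1 |

*Table 2. The refined BPS numbers for $(d_B,d_E)=(1,4)$.*

As in [1], put

$$\mathcal I=\chi_{1/2}(q_R)-\chi_{1/2}(q_L),\qquad f_{1,n}=\mathcal I^{-1}\sum_{j_L,j_R}(-1)^{2j_L+2j_R}N^{(1,n)}_{j_L,j_R}[j_L,j_R].$$

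Lines through one point and through two points give the first correction to the Wilson loops:

$$\langle W_{[k]}\rangle=Q^{-k/3}\Big(1+\Big(\tbinom k2\mathcal I-k\chi_{1/2}(q_R)\Big)Q+O(Q^2)\Big).$$

Comparing the terms linear in $Q$ in (1.1), with $P_0=1$, we find

$$\widetilde P_{k,1}=\sum_{n=1}^kP_{k-n}f_{1,n}+P_k\Big(k\chi_{1/2}(q_R)-\tbinom k2\mathcal I\Big).\tag{6.1}$$

For $k=1,2$ the ansatz has no such coefficient, so the right side should vanish. It does: Theorem 2 reproduces the $d_B=1$ entries of Tables 1 and 2 of [1], including the multiplicity $148785=\binom{546}{2}$.

For $k=3,4,5$, formula (6.1) gives the only free coefficient of (1.1). Assuming the ansatz, the refined BPS numbers are then determined for all $d_B$ and all $d_E\le5$.

**Comment.** The values in Theorem 2 are the first coefficients of Virasoro characters. We conjecture that, for all $n$,

$$\sum_na_nq^n=\prod_{m\ge2}\frac1{1-q^m},\qquad\sum_nb_nq^n=546\,q\prod_{m\ge1}\frac1{1-q^m}.$$

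The failure of purity is essential to this pattern. The intersection complex alone would give $3$ for $a_4$ and $a_5$, and $6\cdot546$ for $b_5$.

## Appendix A: The vanishing of $H^1(B,j_*V_\lambda)$

We prove the second claim of Lemma 7(2). It is clear for the trivial module, so let $k=|\lambda|$ with $2\le k\le5$. We first show that the group is constant as $X$ varies, by a Fourier transform argument modelled on Brylinski's proof of weak Lefschetz theorems [26]. We then show that there are no constant classes.

**The group is constant.** Let $A$ be the vector space of pairs $(a,b)$, and $\mathcal E\to B$ its quotient bundle with fibres $A_\ell$, the restrictions to $\ell$. Add a coordinate $u$ by writing $y^2=ux^3+ax+b$. Then the simple perverse sheaf $\mathcal F$ extending $V_\lambda$ to $\mathcal O\oplus\mathcal E$ is monodromic.

Let $K$ be the direct image on $\mathbb C\oplus A$ of the perverse pullback of $\mathcal F$ to $(\mathbb C\oplus A)\times B$. The general stalk of ${}^p\mathcal H^1K$ is $H^3(B,j_*V_\lambda)$, which is dual to our group. Its Fourier–Sato transform is computed by

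$$\widehat K=R\kappa_*\widehat{\mathcal F},\qquad\kappa:\mathcal O\oplus\mathcal E^\vee\to\mathbb C\oplus A^\vee.$$

A functional on $A$ that factors through two different $A_\ell$ factors through evaluation at the intersection point of the lines. Call such functionals *point-supported*. The map $\kappa$ is injective away from them, and has fibre $\mathbb P^1$ over the non-zero ones.

The support of $\widehat{\mathcal F}$ is the projection of the singular support of $\mathcal F$ [20, Theorem 5.5.5]. Consider a surface with two nodes and vanishing cycles $\delta,\delta'$. The module $V_\lambda$ has a vector that is odd under both reflections. This is clear if $V_\lambda=\Lambda^kV$. Otherwise $V_\lambda$ contains the weight two representation of the group $O(2)$ of the plane $\langle\delta,\delta'\rangle$, which has such a vector.

So the singular support contains the conormal space of the two-nodal locus, whose general covector is not point-supported. As $\widehat{\mathcal F}$ is simple, its restriction to the point-supported locus lies in ${}^pD^{\le-1}$.

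Hence ${}^p\mathcal H^1\widehat K$ is supported on the line $\mathbb C\oplus0$, and ${}^p\mathcal H^1K$ is pulled back from the $u$-line. On the slice $u=1$, our groups form a constant local system.

**There are no constant classes.** By the decomposition theorem, constant classes give a pure Hodge substructure of weight $2k+1$ in $IH^1(A\times B,V_\lambda)=IH^1(\mathcal E,V_\lambda)$. Since $V_\lambda$ has no invariants, this group injects into $H^1(A_\ell^\circ,V_\lambda)$, where $A_\ell^\circ$ parametrizes smooth surfaces. It remains to show that the lowest weight part $W_{2k+1}H^1(A_\ell^\circ,V_\lambda)$ vanishes.

The scaling $(a,b)\mapsto(t^2a,t^3b)$ defines a central loop in $A_\ell^\circ$. Its monodromy is $y\mapsto-y$, which acts on $V$ by $-1$. So for odd $k$ all cohomology vanishes.

Let $k=2$ or $4$. Our group is a summand of $W_{2k+1}H^{2k+1}$ of the $k$-th fibre power of the universal surface. Let $\operatorname{Conf}_k$ be the open subset of distinct points outside the zero section. In lowest weight, the kernel of restriction to $\operatorname{Conf}_k$ is spanned by Gysin images from the diagonals and the zero sections. These involve only $V^{\otimes i}$ with $i<k$, which do not contain $V_\lambda$. So our group injects into $W_{2k+1}H^{2k+1}(\operatorname{Conf}_k)$.

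Now pass to long Weierstrass equations, which multiplies the parameter space by an affine space. Their five coefficients multiply $1,x,y,x^2,xy$ and have degree at least three on $\ell$. Any four distinct points of a Weierstrass surface outside its zero section impose independent linear conditions on these coefficients. Within one fibre this holds because the five functions form a complete linear system of degree five on an integral genus one curve. For different fibres it follows by interpolation.

Thus $\operatorname{Conf}_k$ is open in an affine bundle over an open subset of $\operatorname{Tot}(\mathcal O(6)\oplus\mathcal O(9))^k$. The last variety has no odd cohomology, and restriction to an open subset is onto in lowest weight. Hence $W_{2k+1}H^{2k+1}(\operatorname{Conf}_k)=0$. ∎

## Appendix B: Non-negativity

Put $p(q)=\prod_{m\ge1}(1-q^m)^{-32}$, and let $e_n$ be the coefficients of (1.3). Since $a_n$ is at most the generic rank $p_n$ of $\mathcal P_n$, we have $c_n\ge e_n-3p_n$. The cases $n=0,1$ are in Theorem 2, so let $n\ge2$.

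The modular form

$$\tfrac1{48}(31E_4^3+113E_6^2)=3-1908q+635472q^2+\cdots$$

has $m$-th coefficient $\big(196560\,\sigma_{11}(m)-1514988\,\tau(m)\big)/691$ for $m\ge1$. This is positive for $m\ge2$, by Deligne's bound $|\tau(m)|\le2m^6$.

Put $G=E_4\,p$. Ratios of consecutive coefficients are at most $240$ for $E_4$, and at most $2$ for the partition function. Such bounds add under products, so $G_{m+1}\le304\,G_m$. Therefore

$$e_n\ge3G_n-1908\,G_{n-1}+635472\,G_{n-2}\ge3G_n\ge3p_n,$$

and $c_n\ge0$. ∎
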